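\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Slicing the cube with spread hyperplanes]{Slicing the cube with spread
hyperplanes\\ requires linearly many of them}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is conjectured that at least $cn$ hyperplanes are needed to slice all
edges of the $n$-dimensional cube. We prove this when the normals have
supports of comparable size and are spread over their supports in the
$\ell^1$ sense, with no assumption on the signs or the arithmetic of the
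coefficients. We also prove it, for arbitrary supports, when the larger
half of the coefficients of each normal lies in boundedly many dyadic
ranges. Both results follow from a plank theorem for the vertices of the
cube, which holds for arbitrary normals and is sharp up to a constant
factor. We do not prove the conjecture for unrestricted hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

A hyperplane in $\R^n$ is said to {\sl slice\/} an edge, or more generally
a face, of the cube $[-1,1]^n$ if two vertices of that face lie strictly on
opposite sides of it. Let $S(n)$ be the least number of hyperplanes which
together slice every edge. The problem of estimating $S(n)$ goes back to
O'Neil \cite{ON}; see Saks' survey \cite{Saks}. The $n$ coordinate
hyperplanes slice all edges, and so do $n$ suitable hyperplanes orthogonal
to $(1,\dots,1)$. An example of Paterson, reported in \cite{Saks}, shows
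that $S(6)\le5$. The main conjecture is that one can save no more than a
constant factor:
\begin{equation}\label{conj}
S(n)\ge cn\quad\text{for an absolute constant }c>0.
\end{equation}

O'Neil proved that $S(n)\ge c\sqrt n$. The exponent $1/2$ was first improved
fifty years later by Yehuda and Yehudayoff \cite{YY}, who brought Bang's
solution of the plank problem \cite{Bang} to bear on the question. Up to
logarithmic factors, it was then raised to $2/3$ by Klein \cite{K} and to
$13/19$ by Sauermann and Xu \cite{SX1}. The linear lower bounds known to us
all depend on the signs or the arithmetic of the coefficients. They treat
nonnegative coefficients \cite{AZ}, coefficients $\pm1$ \cite{ABCO, Saks},
and bounded integer coefficients \cite{SX2}. None of them covers, for
example, real coefficients of mixed signs with absolute values between $1$
and $2$.

We will prove linear bounds under hypotheses which involve only the
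relative sizes of the coefficients. Given positive integers $m\le s\le n$,
call a nonzero vector $\va\in\R^n$ {\sl $(m,s)$-spread\/} if it has at most
$s$ nonzero coordinates and
\begin{equation}\label{spread}
\sum_{j\in I}|a_j|\le\frac12\|\va\|_1\quad\text{whenever }|I|<m.
\end{equation}

\begin{thm}\label{main}
If $k$ hyperplanes with $(m,s)$-spread normals slice all edges of
$[-1,1]^n$, then
$$k\ge\frac{m}{80s}\,n.$$
More generally, if they slice all faces of dimension $r$, where
$1\le r\le n$, then $k\ge\frac{m}{80s}\cdot\frac nr$.
\end{thm}

Thus the conjectured bound holds whenever $m/s$ is bounded below, whatever
the size of $s$. For instance, if $\|\va\|_1\ge\delta\sqrt n\,\|\va\|_2$,
then $\va$ is $(\lceil\delta^2n/4\rceil,n)$-spread by the Cauchy--Schwarz
inequality. With $\delta=1/2$ this accounts for all directions outside an
exponentially small part of the sphere. Heavy tails are allowed as well:
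the absolute values of the coordinates may be the numbers $j^{-\alpha}$,
$1\le j\le n$, in any order, for a fixed $0<\alpha<1$.

Our second result lets the supports have unrelated sizes. For $\va\ne0$ let
$\sigma(\va)$ be the number of intervals $[2^e,2^{e+1})$, $e\in\Z$, which
contain at least one of the $\lceil n/2\rceil$ largest of the numbers
$|a_1|,\dots,|a_n|$.

\begin{thm}\label{scales}
If hyperplanes with normals $\va_1,\dots,\va_k$ slice all edges of
$[-1,1]^n$, then
$$\sigma(\va_1)+\dots+\sigma(\va_k)\ge\frac n{512}.$$
\end{thm}

Behind both theorems is a criterion for the existence of a vertex which
stays away from several hyperplanes at once. A {\sl plank\/} is a set
$$P=\{\x\in\R^n:|\langle\va,\x\rangle-t|\le w\},\qquad
\va\ne0,\quad t\in\R,\quad w>0.$$
We define its {\sl thinness\/} by
\begin{equation}\label{thinness}
\tau(P)\df\sum_{j=1}^n\min\Big(1,\frac{a_j^2}{w^2}\Big).
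\end{equation}
This number depends only on the set $P$.

\begin{thm}\label{planks}
Let $P_1,\dots,P_k$ be arbitrary planks in $\R^n$.
\begin{itemize}
\item[(a)] If $\tau(P_i)>16k$ for all $i$, then some point of $\{-1,1\}^n$
lies in none of the planks.
\item[(b)] If $\tau(P_i)\ge32k$ for all $i$, then there are at least
$9^{-k}2^{n-2}$ such points.
\end{itemize}
\end{thm}

The constant $16$ cannot be replaced by any number below $2$. By
comparison, the Littlewood--Offord inequality and the union bound yield (a)
only for thinness of order $k^2$. Letting the widths tend to zero, one
recovers up to a constant factor the known fact that linearly many
hyperplanes with no zero coefficient are needed to cover $\{-1,1\}^n$; see
\cite{IKV} and the references there. The point of Theorem \ref{planks} is
that this remains true for planks as wide as a typical coefficient.

We stress that these results fall short of \eqref{conj} in general. For
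example, neither Theorem \ref{main} nor Theorem \ref{scales} gives a linear
bound for normals whose coordinates are $\pm1,\pm\frac12,\dots,\pm\frac1n$
in various orders.

The proof compares the influences of a vector-valued polynomial with its
degree. Two earlier uses of polynomials are close to it. Products of affine
forms were used in \cite{ABCO} to bound the size of covers of the cube.
Paturi and Saks \cite{PS} proved lower bounds for threshold circuits by
replacing each gate with a rational function of its affine form; see also
\cite{SRK}. Here each affine form is composed with a map of degree one to
the projective line. We never need to approximate the sign function, and so
we lose no logarithm.

In \S\ref{sec:planks} we state an averaged form of the plank theorem,
Theorem \ref{average}, and deduce Theorem \ref{planks} from it. Theorem
\ref{average} is proved in \S\ref{sec:proof}. In \S\ref{sec:widths} we bound
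the total relative width of a cover of the vertices and derive Theorem
\ref{main}. Theorem \ref{scales} is proved in \S\ref{sec:scales}. The final
section discusses sharpness, threshold circuits, and what is missing for
\eqref{conj}.

\section{Planks and vertices}\label{sec:planks}

Write $Q\df\{-1,1\}^n$. For $\x\in Q$ let $\x^{(j)}$ be the vertex obtained
by changing the sign of the $j$th coordinate of $\x$. Consider planks
\begin{equation}\label{family}
P_i=\{\x:|\ell_i(\x)|\le w_i\},\qquad
\ell_i(\x)=\sum_{j=1}^na_{ij}x_j-t_i,\qquad i=1,\dots,k.
\end{equation}
The normals need not be distinct. We define the {\sl local thinness\/} of
this family at $\x\in Q$ by
\begin{equation}\label{local}
T(\x)\df\sum_{j=1}^n\ \max_{i:\,\x\in P_i}\
\min\Big(1,\frac{a_{ij}^2}{w_i^2}\Big),
\end{equation}
where a maximum over the empty set is zero. Note that
\begin{equation}\label{compare}
T(\x)\ge\tau(P_i)\quad\text{for all }\x\in P_i\cap Q.
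\end{equation}

\begin{thm}\label{average}
For any planks \eqref{family} there is a probability measure $\mu$ on $Q$
such that
\begin{itemize}
\item[(i)] $\int T\,d\mu\le16k$;
\item[(ii)] $\mu(A)\le3^k\big(2^{-n}|A|\big)^{1/2}$ for every $A\subset Q$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{planks} assuming Theorem \ref{average}]
By (i) there is a vertex with $T(\x)\le16k$. Under the hypothesis of (a),
\eqref{compare} shows that it lies in no plank. Under the hypothesis of (b),
let $A$ be the set of vertices which lie in no plank. Then $T\ge32k$ outside
$A$, so $\mu(A)\ge1/2$ by (i). Now (ii) gives $2^{-n}|A|\ge9^{-k}/4$.
\end{proof}

To see that the order of magnitude in (a) is correct, let $n\ge2k-1$. The
form $x_1+\dots+x_{2k-1}$ takes $2k$ values on $Q$, and they are consecutive
odd integers. These can be covered by $k$ closed intervals of length $2$.
The corresponding $k$ planks cover $Q$, and each has thinness $2k-1$.

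The link with slicing is the following observation. If the hyperplane
$\{\ell_i=0\}$ slices the edge $[\x,\x^{(j)}]$, then
\begin{equation}\label{sliced}
|\ell_i(\x)|<|\ell_i(\x)-\ell_i(\x^{(j)})|=2|a_{ij}|.
\end{equation}
It already has a consequence for unrestricted hyperplanes.

\begin{cor}\label{vertex}
For any $k$ hyperplanes in $\R^n$ there is a vertex of the cube such that
each hyperplane slices at most $64k$ of the edges at that vertex.
\end{cor}

\begin{proof}
Let the hyperplanes be $\{\ell_i=0\}$. By \eqref{sliced} we may ignore
those with at most $64k$ nonzero coefficients. For each of the others, let
$w_i$ be twice the $(64k+1)$st largest of the numbers $|a_{ij}|$. The plank
$\{|\ell_i|\le w_i\}$ has thinness at least $(64k+1)/4>16k$. By Theorem
\ref{planks} some vertex $\x$ avoids all these planks. At that vertex,
\eqref{sliced} can hold for at most $64k$ values of $j$ for each $i$.
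\end{proof}

\section{Proof of Theorem \ref{average}}\label{sec:proof}

Let $\mathbb E$ denote the average over $Q$. We need two standard facts
about polynomials on the cube; see \cite{NS} and \cite[Chapters 2 and
9]{OD}.

\begin{lem}\label{poly}
Let $f$ be a real polynomial of degree at most $k$ on $\R^n$. Then
\begin{itemize}
\item[(a)] $\sum_{j=1}^n\mathbb E\big(f(\x)-f(\x^{(j)})\big)^2
\le4k\,\mathbb Ef^2$;
\item[(b)] $\mathbb Ef^4\le9^k(\mathbb Ef^2)^2$.
\end{itemize}
\end{lem}

\begin{proof}
Since $x_j^2=1$ on $Q$, we can write $f=\sum_{|I|\le k}c_I\prod_{j\in I}x_j$
there. These monomials are orthonormal. Hence the left side of (a) equals
$4\sum_I|I|c_I^2$, while $\mathbb Ef^2=\sum_Ic_I^2$. Part (b) is Bonami's
lemma \cite[\S9.1]{OD}.
\end{proof}

The geometric input is that a vector in the plane turns by a definite angle
when its first coordinate is moved away from a neighborhood of zero. For
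$u\in\R$ put
$$\phi(u)\df(u,\sqrt3)\in\R^2.$$

\begin{lem}\label{angle}
Suppose that $|u|\le1$ and $|u-v|=2b$. Then the angle $\theta$ between
$\phi(u)$ and $\phi(v)$ satisfies
$$\sin^2\theta\ge\frac14\min(1,b^2).$$
\end{lem}

\begin{proof}
We have $|v|\le1+2b$, and the determinant of the two vectors is
$\sqrt3(u-v)$. Therefore
$$\sin^2\theta=\frac{3(u-v)^2}{(u^2+3)(v^2+3)}
\ge\frac{12b^2}{4\big((1+2b)^2+3\big)}=\frac{3b^2}{4(1+b+b^2)}.$$
It remains to note that $1+b+b^2\le3\max(1,b^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Informally, we build a polynomial map of degree $k$ whose direction changes
quickly at every vertex where $T$ is large. By Lemma \ref{poly}, a map of
low degree cannot have most of its $L^2$ mass at such vertices.

Dividing $\ell_i$ by $w_i$, we may assume that $w_i=1$ for all $i$. Define
$$F(\x)\df\phi\big(\ell_1(\x)\big)\otimes\dots\otimes
\phi\big(\ell_k(\x)\big)\in(\R^2)^{\otimes k}=\R^{2^k},$$
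and let $\|\cdot\|$ be the Euclidean norm on this space. Each of the $2^k$
coordinates $f_\nu$ of $F$ is a constant times a product of some of the
$\ell_i$. In particular it has degree at most $k$. Also
$$\|F(\x)\|^2=\prod_{i=1}^k\big(\ell_i(\x)^2+3\big)>0.$$
Let $\mu$ be the probability measure on $Q$ which gives to $\x$ a mass
proportional to $\|F(\x)\|^2$.

Fix $\x\in Q$ and $1\le j\le n$, and put $\y=\x^{(j)}$. Let $\theta$ be the
angle between $F(\x)$ and $F(\y)$, and let $\theta_i$ be the angle between
$\phi(\ell_i(\x))$ and $\phi(\ell_i(\y))$. Inner products of tensor products
factor, so
$$\cos\theta=\prod_{i=1}^k\cos\theta_i.$$
Consequently $\sin^2\theta\ge\sin^2\theta_i$ for every $i$. Thus the
rotation of one factor cannot be undone by the others.

If $\x\in P_i$, then Lemma \ref{angle} applies with $u=\ell_i(\x)$,
$v=\ell_i(\y)$ and $b=|a_{ij}|$. The distance from $F(\x)$ to the line
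spanned by $F(\y)$ is $\|F(\x)\|\sin\theta$. It follows that
$$\|F(\x)-F(\x^{(j)})\|^2\ge\|F(\x)\|^2\sin^2\theta
\ge\frac14\|F(\x)\|^2\max_{i:\,\x\in P_i}\min(1,a_{ij}^2).$$
Sum this over $j$, average over $\x$, and apply Lemma \ref{poly}(a) to each
$f_\nu$. We obtain
$$\frac14\,\mathbb E\big(\|F\|^2\,T\big)
\le\sum_{j=1}^n\mathbb E\|F(\x)-F(\x^{(j)})\|^2\le4k\,\mathbb E\|F\|^2,$$
which is (i).

For (ii), the triangle inequality in $L^2$ and Lemma \ref{poly}(b) give
$$\big(\mathbb E\|F\|^4\big)^{1/2}\le\sum_\nu\big(\mathbb Ef_\nu^4\big)^{1/2}
\le3^k\sum_\nu\mathbb Ef_\nu^2=3^k\,\mathbb E\|F\|^2.$$
Hence, by the Cauchy--Schwarz inequality,
\[
\mu(A)=\frac{\mathbb E\big(1_A\|F\|^2\big)}{\mathbb E\|F\|^2}
\le3^k\big(2^{-n}|A|\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Relative widths and the proof of Theorem \ref{main}}
\label{sec:widths}

The {\sl relative width\/} of the plank $\{|\langle\va,\x\rangle-t|\le w\}$
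is $w/\|\va\|_1$. This is the ratio of its width to the width of $[-1,1]^n$
in the same direction. Ball's plank theorem \cite{Ball} implies that planks
which cover the solid cube have total relative width at least $1$. The
vertices alone can be covered by planks of arbitrarily small total width, so
a version for the vertices must also involve the number of planks. We get
one by cutting each plank into thin ones.

\begin{lem}\label{unit}
If $\va$ is $(m,s)$-spread, then every plank with normal $\va$ and relative
width $1/(2\sqrt{ms})$ has thinness at least $m$.
\end{lem}

\begin{proof}
Put $w=\|\va\|_1/(2\sqrt{ms})$ and $I=\{j:|a_j|>w\}$. Each $j\in I$
contributes $1$ to \eqref{thinness}, so we may assume that $|I|<m$. Then
$\sum_{j\notin I}|a_j|\ge\|\va\|_1/2$ by \eqref{spread}. This sum has at
most $s$ nonzero terms, so the Cauchy--Schwarz inequality yields
\[
\sum_{j\notin I}\frac{a_j^2}{w^2}\ge\frac{\|\va\|_1^2}{4sw^2}=m.\qedhere
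\]
\end{proof}

\begin{prop}\label{widths}
Suppose that $Q$ is covered by $k$ planks with $(m,s)$-spread normals and
relative widths $\rho_1,\dots,\rho_k$. Then
$$k+2\sqrt{ms}\,\sum_{i=1}^k\rho_i\ge\frac m{16}.$$
\end{prop}

\begin{proof}
Cover the $i$th plank by $\lceil2\sqrt{ms}\,\rho_i\rceil$ parallel planks of
relative width $1/(2\sqrt{ms})$. This gives a cover of $Q$ by
$$K\le k+2\sqrt{ms}\,\sum_i\rho_i$$
planks. Each has thinness at least $m$ by Lemma \ref{unit}. Theorem
\ref{planks}(a) now shows that $m\le16K$.
\end{proof}

In particular, a cover by at most $m/32$ such planks has total relative
width at least $\frac1{64}\sqrt{m/s}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let the hyperplanes be $\{\ell_i=0\}$, with normals $\va_i$, and suppose
that they slice all faces of dimension $r$. For $J\subset\{1,\dots,n\}$ with
$|J|=r$, put
$$w_i(J)\df2\sum_{j\in J}|a_{ij}|,\qquad I(J)\df\{i:w_i(J)>0\}.$$

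We claim that the planks $\{|\ell_i|\le w_i(J)\}$, $i\in I(J)$, cover $Q$.
Indeed, given $\x\in Q$, consider the face through $\x$ on which the
coordinates in $J$ vary. Some $\ell_i$ takes both signs on this face. It is
not constant there, so $i\in I(J)$. It also vanishes at some point $\y$ of
the face, so $|\ell_i(\x)|=|\ell_i(\x)-\ell_i(\y)|\le w_i(J)$.

By Proposition \ref{widths},
\begin{equation}\label{eachJ}
|I(J)|+4\sqrt{ms}\,\sum_{i=1}^k\frac{\sum_{j\in J}|a_{ij}|}{\|\va_i\|_1}
\ge\frac m{16}.
\end{equation}
Now choose $J$ uniformly at random. Each coordinate belongs to $J$ with
probability $r/n$. Hence each fraction in the sum in \eqref{eachJ} has mean
$r/n$. Since $\va_i$ has at most $s$ nonzero coordinates, each $i$ belongs to
$I(J)$ with probability at most $sr/n$. Averaging \eqref{eachJ} and using
$m\le s$, we find
$$\frac m{16}\le\frac{kr}n\big(s+4\sqrt{ms}\big)\le\frac{5krs}n.$$
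This is the second assertion of the theorem, and the first is the case
$r=1$.
\end{proof}

Taking $s=n$ gives a necessary condition for any counterexample to
\eqref{conj}.

\begin{cor}\label{concentrated}
If $k$ hyperplanes slice all edges of $[-1,1]^n$, then the normal of one of
them has more than half of its $\ell^1$ norm on at most $80k$ coordinates.
\end{cor}

\begin{proof}
Otherwise $80k<n$ and all the normals are $(80k+1,n)$-spread. Theorem
\ref{main} then gives $k\ge(80k+1)/80$, which is false.
\end{proof}

\section{Dyadic scales and the proof of Theorem \ref{scales}}
\label{sec:scales}

So far we have used the local thinness only through \eqref{compare}. When
the supports have different sizes, no single plank need be very thin, and we
have to add up the contributions of different planks to \eqref{local}.

\begin{proof}[Proof of Theorem \ref{scales}]
Let the hyperplanes be $\{\ell_i=0\}$. For each $i$ let $L_i$ be a set of
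$\lceil n/2\rceil$ indices $j$ for which $|a_{ij}|$ is largest. Form the
planks
$$P_{i,e}\df\{|\ell_i|\le2^{e+2}\},$$
where $e$ runs over the integers such that $2^e\le|a_{ij}|<2^{e+1}$ for some
$j\in L_i$. There are $K=\sum_i\sigma(\va_i)$ of them. Let $T$ be the local
thinness of this family. By Theorem \ref{average}(i), it suffices to show
that $T(\x)\ge n/32$ for every $\x\in Q$, since then $n/32\le16K$.

Fix $\x$. Call an index $j$ {\sl visible\/} if there is $i$ such that
$j\in L_i$ and $|\ell_i(\x)|<2|a_{ij}|$. In that case $a_{ij}\ne0$, and we
can choose $e$ with $2^e\le|a_{ij}|<2^{e+1}$. Then $\x\in P_{i,e}$, and so
the $j$th term of \eqref{local} is at least $(2^e/2^{e+2})^2=1/16$. It
remains to find $n/2$ visible indices.

Every edge at $\x$ is sliced. So by \eqref{sliced}, for each $j$ there is
$i(j)$ with
$$|\ell_{i(j)}(\x)|<2|a_{i(j),j}|.$$
If $j\in L_{i(j)}$ for all $j$, then all indices are visible. Otherwise take
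$j$ with $j\notin L_i$, where $i=i(j)$. Every $j'\in L_i$ satisfies
$|\ell_i(\x)|<2|a_{ij}|\le2|a_{ij'}|$. Hence all $\lceil n/2\rceil$ elements
of $L_i$ are visible.
\end{proof}

For example, suppose that in each normal the ratio of any two nonzero
coordinates is at most $R$ in absolute value. Then
$\sigma(\va_i)\le2+\log_2R$, and therefore
$$k\ge\frac n{512\,(2+\log_2R)}.$$

\section{Concluding remarks}

\subsection{Sharpness}
For edges, Theorem \ref{main} has the right order at every support size.
Suppose that $s$ divides $n$, and split the coordinates into $n/s$ blocks of
size $s$. The sum of the coordinates in a block takes $s+1$ values on $Q$.
The $s$ hyperplanes which separate consecutive values slice all edges in the
directions of that block. Altogether we use $n$ hyperplanes, and their
normals are $(\lfloor s/2\rfloor+1,s)$-spread.

For $s=n$ the dependence on $r$ is also correct. The sum of all coordinates
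takes $r+1$ consecutive values on a face of dimension $r$. So it is enough to
keep every $r$th of the $n$ parallel hyperplanes, which leaves
$\lfloor n/r\rfloor$ of them.

\subsection{Threshold circuits}
Consider a Boolean circuit which reads its input $\x\in Q$ only through $k$
linear threshold gates, with no restriction on its other gates. We may
perturb the thresholds so that no vertex lies on the hyperplane of a gate.
The output is then constant on any face which none of these hyperplanes
slices. Suppose that the weight vectors are $(m,s)$-spread. By Theorem
\ref{main}, for every positive integer $r<mn/(80sk)$ the circuit is constant
on some subcube of dimension $r$. In particular it cannot compute parity
unless $k\ge mn/(80s)$. No bound on the precision of the weights is needed.

\subsection{Unrestricted hyperplanes}
Theorem \ref{planks} compares the thinness of each plank with the number of
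all the planks. The proof of Theorem \ref{main} therefore breaks down when a
few planks of small thinness are mixed with many planks of large thinness.
This is what happens for normals such as
$(1,\frac12,\dots,\frac1n)$. A version of Theorem \ref{planks} with a
hypothesis of Hall type would remove the difficulty.

\begin{ques}\label{hall}
Is there a positive integer $C$ with the following property? If the planks
\eqref{family} admit pairwise disjoint sets $J_1,\dots,J_k$ of $C$
coordinates each, with $|a_{ij}|\ge w_i$ for all $j\in J_i$, then they do
not cover $Q$.
\end{ques}

A positive answer would give $S(n)\ge n/C$. Indeed, suppose that $Ck<n$ and
that we are given $k$ hyperplanes $\{\ell_i=0\}$. For $i=1,\dots,k$ in turn,
let $J_i$ consist of $C$ coordinates, not chosen before, for which
$|a_{ij}|$ is largest. Let $j_0$ be a coordinate which is left over. The
$i$th hyperplane can slice an edge in direction $j_0$ only if $a_{ij_0}\ne0$
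and $|\ell_i|\le|a_{ij_0}|$ at the midpoint of that edge. These midpoints
form a copy of $\{-1,1\}^{n-1}$, on which the planks
$\{|\ell_i|\le|a_{ij_0}|\}$ with $a_{ij_0}\ne0$ satisfy the hypothesis of
Question \ref{hall}. Some edge would thus be left unsliced. We do not know
the answer to this question.

\end{document}
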